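\documentclass[12pt,reqno]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,natbib,parskip}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rmrk}{Remark}

\newcommand{\E}{\operatorname{E}}
\newcommand{\opnorm}[1]{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}

\title{A short proof of asymptotic normality for the kernel lag-window
white noise test in Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Characiejus and Rice that their
spectral white noise statistic is asymptotically standard normal for independent and
identically distributed observations in a real separable Hilbert space. The hypotheses
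are unchanged: four moments, a kernel whose support may be unbounded, and any bandwidth
with $p_n\to\infty$ and $p_n/n\to0$. We delete two observations at a time and verify
Stein's identity by a first order Taylor expansion. The random variance that appears is
a statistic of the same form as the original one, so two elementary moment bounds
control every error. No truncation of the lags, blocking, or central limit theorem is
used. When the statistic is normalized with population parameters, the same argument
bounds its Wasserstein distance to the normal law by a multiple of
$p_n^{-1/2}+(p_n/n)^{1/2}$.
\end{abstract}

\section{Introduction}

This paper concerns the null distribution of white noise tests for functional time
series that take an increasing number of lags into account. Such tests are attractive
because they can detect serial correlation at any lag; see \citet{kim} for a survey.
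Their asymptotic theory is harder than for a fixed number of lags, since the statistic
is a quartic form in the data that does not reduce to finitely many sample
autocovariances.

For scalar independent observations, \citet{hong} proved that a kernel weighted sum of
squared sample autocorrelations is asymptotically normal whenever the bandwidth $p_n$
diverges more slowly than the sample size $n$. \citet{shao} and \citet{xiao} treat
dependent scalar sequences, assuming eight moments. For functional data,
\citet{horvath} obtained a normal limit with equal weights and $p_n=O(\log n)$.
\citet{cr} then established the result in an arbitrary real separable Hilbert space, for
general kernels and the full range $p_n\to\infty$, $p_n=o(n)$. Other regimes are studied
by \citet{katz}, who find the limiting moments of the unweighted sum over all lags for
random signs, and by \citet{chang}, who fix the number of lags and allow the dimension to
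grow. The only proof we know of the theorem of \citet{cr} is the original one, which
follows \citet{hong} in approximating the statistic by a martingale and checking the
conditions of \citet{brown}. That verification is long, because it requires a case
analysis of the ways in which time indices can coincide in high order moments.

Here we prove the same theorem without this analysis. The leading part of the statistic
is written as a sum over pairs of time points, with each summand linear in both of the
corresponding observations. If these two observations are deleted and a test function is
expanded to first order, then all terms that contain only one of them have mean zero, and
the Taylor remainders add up to $O((p_n/n)^{1/2})$. Thus the bandwidth condition is used
just as it is stated. What is left is a random variance. It is again a weighted
portmanteau form, now in the observations multiplied by the square root of their
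covariance operator, and so it concentrates by the estimates already in hand.

The general devices involved are classical. The identity that we verify is that of
\citet{stein}, and we pass from it to characteristic functions as in
\citet{tikhomirov}. Expanding around the terms that are independent of a given summand is
standard in Stein's method; see \citet{bkr}. Our fourth moment bound is of the type
introduced by \citet{bonami}, and we prove it in a few lines. The leading part of the
statistic is a degenerate $U$-statistic, so one could instead appeal to the fourth moment
theorems of \citet{dejong} or \citet{dp}. That would require the limit of its standardized
fourth moment, whereas we only need upper bounds with arbitrary constants. Our
contribution is the way the statistic is decomposed and the resulting treatment of the
variance.

Section~\ref{sec:main} introduces the statistic and states the theorem, followed by
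remarks on what else the proof gives. Section~\ref{sec:conc} concludes. The complete proof
is in the Appendix, after the references.

\section{Statement of the problem and main result}\label{sec:main}

Let $\mathbb H$ be a real separable Hilbert space. We write $x\otimes y$ for the operator
$z\mapsto\langle z,y\rangle x$, and $\langle\cdot,\cdot\rangle_{\mathrm{HS}}$ and
$\opnorm{\cdot}_2$ for the Hilbert--Schmidt inner product and norm, so that
$\langle x\otimes y,x'\otimes y'\rangle_{\mathrm{HS}}=\langle x,x'\rangle\langle y,y'\rangle$.
For a real random variable $\xi$, let $\|\xi\|_q=(\E|\xi|^q)^{1/q}$. The conditions on the
data, the kernel $k$ and the bandwidth $p_n$ are those of \citet{cr}.

\begin{assumption}\label{as:data}
The $\mathbb H$-valued random elements $u_t$, $t\in\mathbb Z$, are independent and
identically distributed, with mean zero and $\mu_4=\E\|u_0\|^4<\infty$.
\end{assumption}

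\begin{assumption}\label{as:kernel}
The kernel $k:\mathbb R\to[-1,1]$ is even, $k(0)=1$, and $k$ has finitely many
discontinuities, none of them at zero. There is an $\alpha>1/2$ such that
$k(x)=O(x^{-\alpha})$ as $x\to\infty$.
\end{assumption}

\begin{assumption}\label{as:band}
As $n\to\infty$, both $1/p_n$ and $p_n/n$ tend to zero, where $p_n>0$.
\end{assumption}

Put $\mathcal C=\E[u_0\otimes u_0]$, $\sigma^2=\E\|u_0\|^2$ and $\tau=\opnorm{\mathcal C}_2$.
We exclude the case that $u_0=0$ almost surely, in which the statistic is undefined.
Hence $\tau>0$.

\subsection{The test statistic and its null asymptotics}

Given $u_1,\ldots,u_n$, let
\[
\hat{\mathcal C}_n(j)=\frac1n\sum_{t=j+1}^nu_t\otimes u_{t-j},\qquad
\hat\sigma_n^2=\frac1n\sum_{t=1}^n\|u_t\|^2,\qquad
\hat Q_n^2=2\sum_{j=1}^{n-1}k^2(j/p_n)\opnorm{\hat{\mathcal C}_n(j)}_2^2 .
\]
Up to a constant factor, $\hat Q_n^2$ is the integrated squared distance from the
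lag-window estimator of the spectral density operator to
$(2\pi)^{-1}\hat{\mathcal C}_n(0)$. With
\[
C_n(k)=\sum_{j=1}^{n-1}\Bigl(1-\frac jn\Bigr)k^2(j/p_n),\qquad
D_n(k)=\sum_{j=1}^{n-2}\Bigl(1-\frac jn\Bigr)\Bigl(1-\frac{j+1}n\Bigr)k^4(j/p_n),
\]
the test statistic is
\[
T_n=\frac{2^{-1}n\hat Q_n^2-\hat\sigma_n^4C_n(k)}
{\opnorm{\hat{\mathcal C}_n(0)}_2^2\sqrt{2D_n(k)}} .
\]
Its denominator is positive with probability tending to one.

\begin{thm}[{\citealp[Theorem~1]{cr}}]\label{thm:main}
Under Assumptions~\ref{as:data}, \ref{as:kernel} and \ref{as:band},
\[
T_n\xrightarrow{d}N(0,1)\quad\text{as}\quad n\to\infty .
\]
\end{thm}

\begin{rmrk}
The kernel enters the proof only through the bounds \eqref{eq:weights} below. The
numbers $k^2(j/p_n)$ may therefore be replaced by any deterministic weights in $[0,1]$
that satisfy those bounds. In particular, no continuity of $k$ is needed away from zero.
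\end{rmrk}

\begin{rmrk}\label{rem:rate}
Let $T_n^\circ$ be $T_n$ with $\sigma^2$ and $\mathcal C$ in place of their estimates, and
let $N$ be standard normal. Then
\[
\sup_{\psi}|\E\psi(T_n^\circ)-\E\psi(N)|=O\bigl(p_n^{-1/2}+(p_n/n)^{1/2}\bigr),
\]
where $\psi$ ranges over the $1$-Lipschitz functions. Indeed, for each such $\psi$ the
equation $h'(x)-xh(x)=\psi(x)-\E\psi(N)$ has a solution whose derivative is bounded by $1$
and is $2$-Lipschitz \citep[Lemma~2.4]{cgs}. Applying \eqref{eq:stein} to $h/2$ gives the
stated bound for the variable $X$ of the Appendix, and
$\|T_n^\circ-X\|_2=O((p_n/n)^{1/2})$ by Lemma~\ref{lem:overlap}. This remark is not used in
the proof of Theorem~\ref{thm:main}.
\end{rmrk}

\section{Conclusion}\label{sec:conc}

We have derived the null limit of the kernel lag-window statistic, under its original
hypotheses, from one Taylor expansion and two moment bounds. The argument is the same in
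every dimension, and it also yields a rate of convergence, which we do not claim to be
optimal. Independence is used in an essential way when two observations are deleted. We
have not addressed the extension to dependent white noise in $\mathbb H$ that is
conjectured by \citet{cr}.

\appendix
\section*{Appendix}
\section{Proof of Theorem~\ref{thm:main}}

Our argument shares only its opening reduction with that of \citet{cr}:
Lemma~\ref{lem:overlap} extends their lag-by-lag estimate of the diagonal terms to all
terms with a repeated index. They go on to introduce a second truncation level, remove four
remainder terms, and analyze three components of a conditional variance. Steps~2 and~3
below replace all of this.

We write $p=p_n$ and $a_j=k^2(j/p)\in[0,1]$, and take $n$ so large that $1\le p\le n$. The
notation $A\lesssim B$ means that $A\le KB$ for all large $n$, with $K$ depending only on
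$k$ and the law of $u_0$, and $A\asymp B$ means $A\lesssim B\lesssim A$. We have
\begin{equation}\label{eq:weights}
p\lesssim D_n(k)\le C_n(k)\le\sum_{j=1}^{n-1}a_j\lesssim p .
\end{equation}
The last bound holds because $a_j\lesssim(1+j/p)^{-2\alpha}$ and $2\alpha>1$. The first
holds because $p\to\infty$, $p=o(n)$, and $a_j\ge1/2$ for $j\le\delta p$, for some fixed
$\delta>0$.

An \emph{edge} is a set $e=\{s,t\}$ with $1\le s<t\le n$, and its \emph{lag} is $t-s$. Put
\[
a_e=a_{t-s},\qquad Z_e=u_t\otimes u_s,\qquad w_{ef}=\langle Z_e,Z_f\rangle_{\mathrm{HS}} .
\]
We write $e\parallel f$ if $e$ and $f$ have the same lag, and $e\sim f$ if they have the
same lag and are disjoint. Sums over $e\parallel f$ or $e\sim f$ run over ordered pairs.
For a given lag there are fewer than $n$ edges, and each time point lies in at most two of
them.

If an integrable function of the sample is linear in $u_t$, then its conditional mean
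given the other observations is zero. Since $w_{ef}$ is linear in $u_t$ whenever $t$
belongs to exactly one of $e$ and $f$, we get in particular
\begin{equation}\label{eq:mean}
\E w_{ef}=0\quad(e\ne f),\qquad \E w_{ee}=\sigma^4 .
\end{equation}
We need two bounds, which are proved in Section~\ref{sec:aux}. In both, the $c_{ef}$ are
deterministic real numbers.

\begin{lemma}\label{lem:disjoint}
$\bigl\|\sum_{e\sim f}c_{ef}w_{ef}\bigr\|_4^2\lesssim\sum_{e\sim f}c_{ef}^2$.
\end{lemma}

\begin{lemma}\label{lem:overlap}
If $|c_{ef}|\le a_e$ and $R=\sum_{e\parallel f,\;e\cap f\ne\emptyset}c_{ef}w_{ef}$, then
$\|R-\E R\|_2\lesssim p\sqrt n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: reduction to disjoint edges.}
Expanding the squared norms gives
\[
2^{-1}n^2\hat Q_n^2=\sum_{e\parallel f}a_ew_{ef}=W+R,\qquad W=\sum_{e\sim f}a_ew_{ef},
\]
where $R$ collects the intersecting pairs. By \eqref{eq:mean}, $\E R=n\sigma^4C_n(k)$. Let
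\[
v=n\tau^2\sqrt{2D_n(k)}\asymp n\sqrt p,\qquad X=W/v .
\]
Then
\[
T_n=\frac{\tau^2}{\opnorm{\hat{\mathcal C}_n(0)}_2^2}
\Bigl(X+\frac{R-\E R}{v}-\frac{nC_n(k)(\hat\sigma_n^4-\sigma^4)}{v}\Bigr).
\]
By independence, both $\E(\hat\sigma_n^2-\sigma^2)^2$ and
$\E\opnorm{\hat{\mathcal C}_n(0)-\mathcal C}_2^2$ are at most $\mu_4/n$. Hence the prefactor
tends to one in probability and, by Lemma~\ref{lem:overlap} and \eqref{eq:weights}, the
last two terms in the parentheses are $O_P(\sqrt{p/n})$. It remains to prove that
$X\xrightarrow{d}N(0,1)$. To this end we show that
\begin{equation}\label{eq:stein}
\bigl|\E[Xh(X)]-\E h'(X)\bigr|\lesssim\sqrt{p/n}+1/\sqrt p
\end{equation}
uniformly over all $h:\mathbb R\to\mathbb R$ whose derivative is bounded by $1$ and
$1$-Lipschitz.

\emph{Step 2: deleting two observations.}
Fix an edge $e$, let $\mathcal G_e$ be the $\sigma$-field generated by the $u_t$ with
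$t\notin e$, and define
\[
\eta_e=a_e\sum_{f:\,f\sim e}w_{ef},\qquad
\Delta_e=\sum_{\substack{f\sim g\\ f\text{ or }g\text{ meets }e}}a_fw_{fg},\qquad
\rho_e=\sum_{\substack{f\sim g\\ f\text{ and }g\text{ meet }e}}a_fw_{fg}.
\]
Then $W=\sum_e\eta_e$, and $X_e=X-\Delta_e/v$ is $\mathcal G_e$-measurable. The sum $\eta_e$
has at most $n$ terms, while $\Delta_e$ has at most $8n$ terms of each lag and $\rho_e$ has
at most $8$ of each lag. Since $\sum_ja_j^2\lesssim p$, Lemma~\ref{lem:disjoint} gives
\begin{equation}\label{eq:sizes}
\|\eta_e\|_4\lesssim a_e\sqrt n,\qquad
\|\Delta_e\|_4\lesssim\sqrt{np},\qquad
\|\rho_e\|_4\lesssim\sqrt p .
\end{equation}

The variable $\eta_e$ is linear in each of the two observations indexed by $e$. Hence
$\E[\eta_eh(X_e)]=0$, and Taylor's formula gives
\[
\E[\eta_eh(X)]=v^{-1}\E[\eta_e\Delta_eh'(X_e)]
+O\bigl(v^{-2}\|\eta_e\|_4\|\Delta_e\|_4^2\bigr).
\]
A term of $\Delta_e$ that involves only one of these two observations contributes nothing
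to the expectation on the right, because its product with $\eta_eh'(X_e)$ is linear in the
other one. The terms that involve both are those with $f=e$, those with $g=e$, and those
of $\rho_e$. They add up to $2\eta_e+\rho_e$, so
\[
\E[\eta_e\Delta_eh'(X_e)]=2\E[\eta_e^2h'(X_e)]+O\bigl(\|\eta_e\|_4\|\rho_e\|_4\bigr).
\]
Finally, let $\gamma_e=\E[\eta_e^2\mid\mathcal G_e]$. Since $\|\gamma_e\|_2\le\|\eta_e\|_4^2$
and $h'$ is $1$-Lipschitz,
\[
\E[\eta_e^2h'(X_e)]=\E[\gamma_eh'(X_e)]
=\E[\gamma_eh'(X)]+O\bigl(v^{-1}\|\eta_e\|_4^2\|\Delta_e\|_4\bigr).
\]
The constants in these three displays are absolute. Combining them with \eqref{eq:sizes},
we obtain
\[
\Bigl|\frac{\E[\eta_eh(X)]}{v}-\frac{2\E[\gamma_eh'(X)]}{v^2}\Bigr|
\lesssim a_e\sqrt n\,\Bigl(\frac{np}{v^3}+\frac{\sqrt p}{v^2}+\frac{n\sqrt p}{v^3}\Bigr)
\lesssim\frac{a_e}{np}\sqrt{\frac pn}.
\]
As $\sum_ea_e\lesssim np$, summation over $e$ yields
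\begin{equation}\label{eq:almost}
\bigl|\E[Xh(X)]-v^{-2}\E[\Gamma h'(X)]\bigr|\lesssim\sqrt{p/n},
\qquad\text{where }\Gamma=2\sum_e\gamma_e .
\end{equation}

\emph{Step 3: the random variance.}
Let $\tilde u_t=\mathcal C^{1/2}u_t$, and let $\tilde w_{fg}$ be $w_{fg}$ computed from the
$\tilde u_t$. This sequence also satisfies Assumption~\ref{as:data}, and
$\E\|\tilde u_0\|^2=\operatorname{Tr}\mathcal C^2=\tau^2$. For fixed $x,y\in\mathbb H$ we have
$\E[\langle u_0,x\rangle\langle u_0,y\rangle]=\langle\mathcal C^{1/2}x,\mathcal C^{1/2}y\rangle$.
Applying this to each of the two observations indexed by $e$ shows that
$\E[w_{ef}w_{eg}\mid\mathcal G_e]=\tilde w_{fg}$ whenever $f\sim e$ and $g\sim e$. Therefore
\[
\Gamma=2n\sum_{f\parallel g}c_{fg}\tilde w_{fg},\qquad
c_{fg}=\frac{a_f^2}{n}\,\#\{e:e\sim f,\ e\sim g\}\in[0,a_f].
\]
Lemmas~\ref{lem:disjoint} and~\ref{lem:overlap}, applied to the $\tilde u_t$, control the
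disjoint and the intersecting pairs respectively:
\[
\|\Gamma-\E\Gamma\|_2\lesssim n\bigl(n\sqrt p+p\sqrt n\bigr)\lesssim n^2\sqrt p .
\]
By \eqref{eq:mean} for the $\tilde u_t$, and by the definition of $v$,
\[
\E\Gamma=2\tau^4\sum_{e\sim f}a_e^2,\qquad
v^2=2\tau^4\sum_{j=1}^{n-1}(n-j)(n-j-1)a_j^2=2\tau^4\sum_{e\parallel f,\;e\ne f}a_e^2 .
\]
An edge meets at most two other edges of its own lag, so $|\E\Gamma-v^2|\lesssim np$. Thus
$\|v^{-2}\Gamma-1\|_2\lesssim1/\sqrt p$. Together with \eqref{eq:almost} and $|h'|\le1$,
this proves \eqref{eq:stein}.

\emph{Step 4: the limit.}
Let $\varphi_n(\lambda)=\E\exp(\mathbf i\lambda X)$, where $\mathbf i=\sqrt{-1}$. Apply
\eqref{eq:stein} to $\cos(\lambda x)/(1+\lambda^2)$ and $\sin(\lambda x)/(1+\lambda^2)$. By
Assumption~\ref{as:band}, it follows that $\varphi_n'(\lambda)+\lambda\varphi_n(\lambda)\to0$
uniformly on bounded intervals. Hence, for every real $\lambda$,
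\[
\exp(\lambda^2/2)\varphi_n(\lambda)-1
=\int_0^\lambda\exp(y^2/2)\bigl(\varphi_n'(y)+y\varphi_n(y)\bigr)\,dy\longrightarrow0 .
\]
L\'evy's continuity theorem gives $X\xrightarrow{d}N(0,1)$, as required.
\end{proof}

\subsection{Auxiliary lemmas}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lem:disjoint}]
Let $A,B\in L^4$ with $\E[B\mid A]=0$. Since $\E[A^3B]=0$ and $4AB^3\le2A^2B^2+2B^4$, we have
$\E(A+B)^4\le\E A^4+8\E[A^2B^2]+3\E B^4$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:two}
\|A+B\|_4^2\le\|A\|_4^2+4\|B\|_4^2 .
\end{equation}
(This is a crude form of an inequality in \citealp{rio}.)

For $J\subset\{1,\ldots,n\}$ with $|J|\le4$, let $F_J$ be the sum of $c_{ef}w_{ef}$ over the
pairs $e\sim f$ for which $J$ consists of the $|J|$ largest points of $e\cup f$. The sum to
be bounded is $F_\emptyset$. If $|J|\le3$, then $F_J=\sum_{t<\min J}F_{J\cup\{t\}}$, where
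$\min\emptyset=n+1$. The summand with index $t$ is linear in $u_t$, and the earlier summands
do not involve $u_t$. Adding the summands one at a time and using \eqref{eq:two}, we get
\[
\|F_J\|_4^2\le4\sum_{t<\min J}\|F_{J\cup\{t\}}\|_4^2 .
\]
Four applications give $\|F_\emptyset\|_4^2\le4^4\sum_{|J|=4}\|F_J\|_4^2$. When $|J|=4$, the
sum $F_J$ has at most $\binom42=6$ terms, and $\|w_{ef}\|_4\le\mu_4$ for each of them by
independence. Hence $\|F_\emptyset\|_4^2\le6\cdot4^4\mu_4^2\sum_{e\sim f}c_{ef}^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:overlap}]
Write $R=\sum_{j=1}^{n-1}\sum_{t=j+1}^n\zeta_{jt}$, where $\zeta_{jt}$ is the sum of the at
most three terms with $e=\{t-j,t\}$. The Cauchy--Schwarz inequality gives
$\E w_{ef}^2\le\E\opnorm{Z_e}_2^4=\mu_4^2$, so $\|\zeta_{jt}\|_2\le3\mu_4a_j$. Moreover,
$\zeta_{jt}$ is a function of $u_{t-2j},u_{t-j},u_t,u_{t+j}$, so it is independent of
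$\zeta_{js}$ for all but at most seven values of $s$. Thus
$\operatorname{Var}(\sum_t\zeta_{jt})\le63\mu_4^2na_j^2$. Minkowski's inequality and
\eqref{eq:weights} now give $\|R-\E R\|_2\lesssim\sqrt n\sum_ja_j\lesssim p\sqrt n$.
\end{proof}

\end{document}
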